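\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{wide, labelindent=0pt, itemsep=.05in}
\usepackage[left=1in, right=1in, top=1.1in, bottom=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Fractional Brownian graphs: a short proof]
{A short proof that fractional Brownian graphs\\ have Fourier dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph of a fractional Brownian motion has Fourier dimension 1 almost surely. This is due to Fraser and Sahlsten for Hurst parameter $H=1/2$, to Lai and Lee for $H>1/2$, and to Lee and Tindel for $H<1/2$. We give one short proof for all $H\in(0,1)$. The Fourier transform of the graph measure is written as an initial term plus an It\^o integral, after which a single integration by parts in one variable bounds all of its moments.
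\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a Borel probability measure $\mu$ on $\R^n$, put $\hat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,\mu(dx)$. The Fourier dimension of a Borel set $F\subset\R^n$ records the best decay of $\hat\mu$ among the probability measures carried by $F$:
\[
\dim_{\rm F}F=\sup\big\{\beta\in[0,n]:\ |\hat\mu(\xi)|\lesssim|\xi|^{-\beta/2}\text{ for some $\mu$ with }\mu(F)=1\big\}.
\]
Here $\lesssim$ denotes an inequality up to a constant factor. The Fourier dimension never exceeds the Hausdorff dimension, and $F$ is a \emph{Salem set} when the two agree.

A fractional Brownian motion with Hurst parameter $H\in(0,1)$ is a continuous centered Gaussian process $B$ with $B_0=0$ and $\E[(B_t-B_s)^2]=|t-s|^{2H}$. Its images of compact sets \cite{K85} and its zero set \cite{Mu} are almost surely Salem. Its graph
\[
G(B)=\{(t,B_t):t\in[0,1]\}
\]
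is not. Indeed, $G(B)$ has Hausdorff dimension $2-H$ (see \cite{A77}), whereas Fraser, Orponen and Sahlsten \cite{FOS14} showed that no graph has Fourier dimension above 1. The conjecture that $G(B)$ attains the value 1 (see \cite{FOS14,FS18}) was settled in three stages.

\begin{enumerate}[label=\textbf{(\arabic*)}]
\item Fraser and Sahlsten \cite{FS18} treated $H=1/2$. They combined It\^o's formula and the Burkholder--Davis--Gundy inequality with Kahane's estimates for Brownian images.

\item Lai and Lee \cite{LL25} treated $H>1/2$. They expanded the $2q$-th moment of the Fourier transform into integrals over a $2q$-dimensional simplex and integrated by parts $q$ times. The resulting terms were controlled by Fa\`a di Bruno's formula and strong local nondeterminism.

\item Lee and Tindel \cite{LT25} treated $H<1/2$. They started from the expansion of \cite{LL25}, and handled its stronger singularities by a recursive case analysis.
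\end{enumerate}

\noindent
The purpose of this note is to give a simpler proof of the combined result.

\begin{theorem}\label{th:main}
Let $B$ be a fractional Brownian motion with any Hurst parameter $H\in(0,1)$. Then $\dim_{\rm F}G(B)=1$ almost surely.
\end{theorem}

As in the papers above, we use the graph measure $\mu_G$, that is, the image of Lebesgue measure on $[0,1]$ under $t\mapsto(t,B_t)$. Its Fourier transform is
\begin{equation}\label{eq:muhat}
\hat\mu_G(\xi)=\int_0^1e^{i\lambda t}e^{i\theta B_t}\,dt,
\qquad\text{where }(\lambda,\theta)=-2\pi(\xi_1,\xi_2).
\end{equation}
The task is to bound every $L^p(\Omega)$ norm of \eqref{eq:muhat} by a multiple of $|\xi|^{-1/2}$. The argument runs as follows.

\begin{enumerate}[label=\textbf{(\roman*)}]
\item One cannot integrate by parts in \eqref{eq:muhat}, because $B$ is rough. However, the conditional expectation of $e^{i\theta B_t}$ given the past up to time $s$ is smooth in $t>s$, and it is a martingale in $s$.

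\item The martingale property turns $\hat\mu_G(\xi)$ into an initial term plus an It\^o integral. Both the initial term and the integrand are oscillatory integrals $\int e^{i\lambda r}A(r)\,dr$ in the single variable $r=t-s$.

\item For every $H$, and uniformly in $\theta$, the amplitude $A$ is $O(r^{-1/2})$ and its derivative is $O(r^{-3/2})$ in $L^p(\Omega)$. One integration by parts on $r>1/|\lambda|$ then gives the decay $|\lambda|^{-1/2}$. The decay in $\theta$ follows from the triangle inequality.
\end{enumerate}

\noindent
Moments are never expanded, so there is no combinatorics and no need for local nondeterminism. We use no result from \cite{FOS14,FS18,K85,LL25,LT25}. Apart from the Mandelbrot--Van Ness representation of $B$, the proof needs only textbook stochastic calculus for standard Brownian motion.

The decomposition in (ii) is known from the theory of regularization by noise. It is a special case of the It\^o--Tanaka formulas of Coutin, Duboscq and R\'eveillac \cite{CDR} and of Galeati and Gubinelli \cite[Section 3.2]{GG}. Earlier, Catellier and Gubinelli \cite{CG} estimated $\int e^{i\theta B_t}dt$ by a discrete martingale decomposition. The smoothness of the conditional mean of $B$ is also well known; it is exploited, for instance, by Hairer and Li \cite{HL}. Our contribution is the observation (iii), which carries the martingale approach of \cite{FS18} over to all Hurst parameters.

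\section{Preliminary results}

We write $\|X\|_p=(\E|X|^p)^{1/p}$, with $2\le p<\infty$ throughout. In estimates of these norms, the constants implied by $\lesssim$ depend only on $H$ and $p$.

\subsection{Reduction to moment estimates}

The upper bound in Theorem \ref{th:main} is the deterministic result of \cite{FOS14}. We include a proof, which begins like theirs but replaces their slicing argument by a second use of Plancherel's theorem.

\begin{lemma}\label{lem:upper}
If $f:[0,1]\to\R$ is continuous, then $\dim_{\rm F}G(f)\le1$.
\end{lemma}

\begin{proof}
Suppose that a probability measure $\mu$ on $G(f)$ satisfies $|\hat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$ with $\beta>1$. Then $\hat\mu(\cdot,0)\in L^2(\R)$, so the first marginal of $\mu$ has a density $g\in L^2(\R)$. Since $\mu$ is carried by the graph, $\hat\mu(\cdot,\xi_2)$ is the Fourier transform of $e^{-2\pi i\xi_2f}g$. Hence, for all $\xi_2\ne0$,
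\[
\int_0^1 g(t)^2\,dt=\int_\R|\hat\mu(\xi_1,\xi_2)|^2\,d\xi_1
\lesssim\int_\R(\xi_1^2+\xi_2^2)^{-\beta/2}\,d\xi_1\lesssim|\xi_2|^{1-\beta}.
\]
Letting $\xi_2\to\infty$ gives $g=0$, a contradiction.
\end{proof}

For the lower bound we use the standard passage from moments to almost sure decay, which goes back to Kahane \cite{K85}.

\begin{lemma}\label{lem:lower}
If $\|\hat\mu_G(\xi)\|_p\lesssim|\xi|^{-1/2}$ for every $p\ge2$, then $\dim_{\rm F}G(B)\ge1$ almost surely.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1/2)$ and define $p$ by $p(1/2-\gamma)=6$. For integers $n\ge2$, the set $\Lambda_n=\{\eta\in n^{-1}\Z^2:n/2\le|\eta|\le2n\}$ has $O(n^4)$ points. Therefore
\[
\E\sum_{n\ge2}\sum_{\eta\in\Lambda_n}\big(n^\gamma|\hat\mu_G(\eta)|\big)^p\lesssim\sum_{n\ge2}n^{4-6}<\infty .
\]
So there is an almost surely finite $K$ with $|\hat\mu_G(\eta)|\le Kn^{-\gamma}$ for all $n\ge2$ and $\eta\in\Lambda_n$. Every $\xi$ with $n\le|\xi|<n+1$ lies within $1/n$ of $\Lambda_n$, and $\hat\mu_G$ is Lipschitz with constant $K'=2\pi(1+\max_{[0,1]}|B|)$. Thus $|\hat\mu_G(\xi)|\le Kn^{-\gamma}+K'n^{-1}$ for such $\xi$, and $\dim_{\rm F}G(B)\ge2\gamma$ almost surely. Now let $\gamma\uparrow1/2$ along a sequence.
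\end{proof}

\subsection{The conditional mean and its derivative}

Let $W$ be a two-sided standard Brownian motion with $W_0=0$. Let $(\cF_s)_{s\ge0}$ be the usual augmentation of the filtration $\sigma(W_u:-\infty<u\le s)$. Mandelbrot and Van Ness \cite{MVN} showed that, for a suitable constant $c_H>0$, the formula
\begin{equation}\label{eq:mvn}
B_t=\int_{-\infty}^t\big[k(t-u)-k(-u)\big]\,dW_u,
\qquad
k(r)=\begin{cases}c_H\,r^{H-1/2}&\text{if }r>0,\\0&\text{if }r\le0,\end{cases}
\end{equation}
defines a fractional Brownian motion with Hurst parameter $H$. The moments of $\hat\mu_G$ depend only on the law of $B$, so we may estimate them for the continuous version of \eqref{eq:mvn}. For $0\le s\le t$, set
\begin{equation}\label{eq:m}
m_s(t)=\E[B_t\,|\,\cF_s]=\int_{-\infty}^s\big[k(t-u)-k(-u)\big]\,dW_u .
\end{equation}

\begin{lemma}\label{lem:m}
On $\{0\le s<t\}$, the field $m_s(t)$ has a version which is jointly continuous and of class $C^1$ in $t$. It satisfies
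\begin{equation}\label{eq:dm}
\|m_s'(t)\|_p\lesssim(t-s)^{H-1},
\end{equation}
where the prime denotes the derivative in $t$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\min\{H,1-H\}$. Almost surely, $W_u=O(|u|^{1/2-\varepsilon})$ as $u\to0$ and $W_u=O(|u|^{1/2+\varepsilon})$ as $u\to-\infty$. The Wiener integral \eqref{eq:m} can therefore be written pathwise, with no boundary term at $0$ or $-\infty$, as
\[
m_s(t)=k(t-s)W_s+\int_{-\infty}^s\big[k'(t-u)-k'(-u)\big]W_u\,du .
\]
The integrand is $O(|u|^{H-1-\varepsilon})$ at $0$ and $O(|u|^{H-2+\varepsilon})$ at $-\infty$, locally uniformly in $t>0$. By dominated convergence this version is jointly continuous and $C^1$ in $t$, with
\[
m_s'(t)=k'(t-s)W_s+\int_{-\infty}^sk''(t-u)W_u\,du=\int_{-\infty}^sk'(t-u)\,dW_u .
\]
This is a centered Gaussian variable of variance $\int_{t-s}^\infty k'(r)^2\,dr\lesssim(t-s)^{2H-2}$, which proves~\eqref{eq:dm}.
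\end{proof}

\subsection{Estimates for stochastic and oscillatory integrals}

Besides It\^o's formula, we need two classical facts. Both extend to complex integrands by taking real and imaginary parts. The first is the stochastic Fubini theorem \cite[Theorem IV.65]{Pr}. Suppose that $f_s(t)$ is measurable for the product of the predictable $\sigma$-field in $(s,\omega)$ and the Borel $\sigma$-field in $t$, and that $\E\int_0^1\int_0^1|f_s(t)|^2\,ds\,dt<\infty$. Then, almost surely,
\begin{equation}\label{eq:fubini}
\int_0^1\Big(\int_0^1f_s(t)\,dW_s\Big)dt=\int_0^1\Big(\int_0^1f_s(t)\,dt\Big)dW_s .
\end{equation}
The second is the Burkholder--Davis--Gundy inequality \cite[Theorem IV.4.1]{RY}. Together with Minkowski's inequality in $L^{p/2}(\Omega)$, it gives, for any square integrable predictable process $Z$,
\begin{equation}\label{eq:bdg}
\Big\|\int_0^1Z_s\,dW_s\Big\|_p\lesssim\Big\|\Big(\int_0^1|Z_s|^2\,ds\Big)^{1/2}\Big\|_p\le\sup_{0\le s<1}\|Z_s\|_p .
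\end{equation}

The oscillation of $e^{i\lambda t}$ is used only through the following elementary lemma.

\begin{lemma}\label{lem:osc}
Let $A$ be a complex-valued process with $C^1$ paths on $(0,L]$. Suppose that $\|A(r)\|_p+r\|A'(r)\|_p\le Cr^{-1/2}$ for all $r\in(0,L]$. Then, for every real $\lambda\ne0$,
\[
\Big\|\int_0^Le^{i\lambda r}A(r)\,dr\Big\|_p\le6C|\lambda|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $h=1/|\lambda|$. By Minkowski's inequality, the integral over $(0,\min\{h,L\}]$ has norm at most $2Ch^{1/2}$. If $h<L$, we integrate by parts on the remaining interval:
\[
\Big\|\int_h^Le^{i\lambda r}A(r)\,dr\Big\|_p
\le h\Big(\|A(h)\|_p+\|A(L)\|_p+\int_h^L\|A'(r)\|_p\,dr\Big)\le4Ch^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}

The next proposition gives at once the horizontal moment bound of \cite{LL25,LT25} and the vertical moment bound of \cite{K85}, with the same exponents.

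\begin{proposition}\label{pr:main}
Let $H\in(0,1)$ and $p\ge2$. For all $\xi\in\R^2\setminus\{0\}$,
\begin{equation}\label{eq:main}
\|\hat\mu_G(\xi)\|_p\lesssim\min\big\{|\xi_1|^{-1/2},\,|\xi_2|^{-1/(2H)}\big\},
\end{equation}
where a negative power of $0$ is read as $+\infty$.
\end{proposition}

\begin{proof}
Let $\lambda$ and $\theta$ be as in \eqref{eq:muhat}. Put $\kappa=c_H^2/(4H)$, so that $\frac12\int_0^rk(u)^2\,du=\kappa r^{2H}$.

\smallskip
\noindent
{\it Step 1: Martingale decomposition.}
For $0\le s\le t\le1$, define
\begin{equation}\label{eq:M}
M_s(t)=\exp\big(i\theta\,m_s(t)-\kappa\theta^2(t-s)^{2H}\big).
\end{equation}
Then $|M_s(t)|\le1$ and $M_t(t)=e^{i\theta B_t}$. Fix $t$. By \eqref{eq:m}, the exponent in \eqref{eq:M} is a continuous semimartingale in $s\in[0,t]$, with differential $i\theta k(t-s)\,dW_s+\frac12\theta^2k(t-s)^2\,ds$. In It\^o's formula the second order term cancels this drift, and we get
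\[
e^{i\theta B_t}=M_0(t)+\int_0^ti\theta\,k(t-s)M_s(t)\,dW_s .
\]
Multiply by $e^{i\lambda t}$ and integrate over $t\in[0,1]$. We may apply \eqref{eq:fubini}: the integrand is adapted, continuous on $\{s<t\}$, zero elsewhere, and bounded by $|\theta|k(t-s)$, which is square integrable on $[0,1]^2$. After the substitution $t=s+r$, this yields
\begin{equation}\label{eq:decomp}
\hat\mu_G(\xi)=Y+\int_0^1e^{i\lambda s}Z_s\,dW_s,
\end{equation}
where
\[
Y=\int_0^1e^{i\lambda r}M_0(r)\,dr,
\qquad
Z_s=\int_0^{1-s}e^{i\lambda r}\,i\theta k(r)\,M_s(s+r)\,dr .
\]
By \eqref{eq:decomp} and \eqref{eq:bdg}, it suffices to prove the bound \eqref{eq:main} for $Y$ and for $Z_s$, uniformly in $s\in[0,1)$. Each of these variables has the form
\[
J=\int_0^{1-s}e^{i\lambda r}A(r)\,dr,\qquad A(r)=\varphi(r)\,M_s(s+r),
\]
with $\varphi=1$ and $s=0$ for $Y$, and with $\varphi=i\theta k$ for $Z_s$.

\smallskip
\noindent
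{\it Step 2: Bounds on the amplitude.}
Let $0<r\le1-s$ and write $x=|\theta|r^H$. From \eqref{eq:M},
\[
|M_s(s+r)|=e^{-\kappa x^2},
\qquad
rM_s'(s+r)=\big(i\theta r\,m_s'(s+r)-2H\kappa x^2\big)M_s(s+r).
\]
Lemma \ref{lem:m} gives $\|\theta r\,m_s'(s+r)\|_p\lesssim x$, and hence
\[
\|M_s(s+r)\|_p+r\|M_s'(s+r)\|_p\lesssim(1+x)^2e^{-\kappa x^2}.
\]
Next, $|\theta|k(r)=c_H\,x\,r^{-1/2}$ and $rk'(r)=(H-\frac12)k(r)$. Since also $1\le r^{-1/2}$, both choices of $\varphi$ satisfy
\[
|\varphi(r)|+r|\varphi'(r)|\lesssim(1+x)\,r^{-1/2}.
\]
The function $(1+x)^3e^{-\kappa x^2/2}$ is bounded on $[0,\infty)$, so the product rule gives
\begin{equation}\label{eq:A}
\|A(r)\|_p+r\|A'(r)\|_p\lesssim r^{-1/2}(1+x)^3e^{-\kappa x^2}\lesssim r^{-1/2}e^{-\kappa\theta^2r^{2H}/2}.
\end{equation}

\smallskip
\noindent
{\it Step 3: Conclusion.}
If $\lambda\ne0$, we bound the exponential in \eqref{eq:A} by 1 and apply Lemma~\ref{lem:osc} to get $\|J\|_p\lesssim|\lambda|^{-1/2}$. If $\theta\ne0$, then Minkowski's inequality, \eqref{eq:A} and the substitution $r=|\theta|^{-1/H}v$ give
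\[
\|J\|_p\lesssim\int_0^\infty r^{-1/2}e^{-\kappa\theta^2r^{2H}/2}\,dr
=|\theta|^{-1/(2H)}\int_0^\infty v^{-1/2}e^{-\kappa v^{2H}/2}\,dv\lesssim|\theta|^{-1/(2H)}.
\]
Neither bound depends on $s$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We have $|\hat\mu_G|\le1$, and $\min\{1,|\xi_2|^{-1/(2H)}\}\le|\xi_2|^{-1/2}$ because $H<1$. Proposition \ref{pr:main} therefore gives, for every $p\ge2$,
\[
\|\hat\mu_G(\xi)\|_p\lesssim\min\big\{|\xi_1|^{-1/2},|\xi_2|^{-1/2}\big\}\lesssim|\xi|^{-1/2}.
\]
By Lemma \ref{lem:lower}, $\dim_{\rm F}G(B)\ge1$ almost surely. Lemma \ref{lem:upper} gives the reverse inequality.
\end{proof}

\end{document}
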